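\documentclass{amsart}

\usepackage{amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title[The homotopy type of linkage spaces]{The homotopy type of linkage spaces in high dimensional Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

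\begin{abstract}
Let $\M_d(\ell)$ be the moduli space of closed linkages in $\R^d$ with generic lengths $\ell\in\R^n$. For $d\geq 4$ cohomology does not determine the chamber of $\ell$, and the known analogues of the Walker conjecture use intersection homology, which is not a homotopy invariant.

We prove that for every $d\geq 4$ and large $n$ the homotopy type of $\M_d(\ell)$ does determine the chamber, provided that no set of at most $\exp((\log n)^{3/4})$ links makes up half of the total length. This excludes only an exponentially small proportion of length vectors. The chamber is recovered from products of stable maps, which are detected in the Adams--Novikov spectral sequence.
\end{abstract}
\maketitle

\section{Introduction}

The shapes of a closed linkage in $\R^d$ with \emph{length vector} $\ell\in\R^n_{>0}$ form the moduli space
\[
 \M_d(\ell)=\Big\{(x_1,\ldots,x_n)\in (S^{d-1})^n\,\Big|\,\sum_{i=1}^n\ell_ix_i=0\Big\}\Big/\SO(d).
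\]
The hyperplanes $\sum\pm\ell_i=0$ cut $\R^n_{>0}$ into chambers. Length vectors which lie in one chamber up to a permutation have homeomorphic moduli spaces \cite{hausma}. The problem raised by Walker \cite{walker} is to recover the chamber from the algebraic topology of the moduli space.

For $d=2$ the cohomology ring suffices, by work of Farber, Hausmann and Sch\"utz \cite{fahasw,schuew}. The same holds for $d=3$ and $n\neq4$ \cite{fahasw}. So in these dimensions the homotopy type determines the chamber. For $d\geq4$ the spaces are singular, and Sch\"utz's calculations \cite{schuet} show that cohomology no longer suffices. He used intersection homology instead, and proved that the \emph{homeomorphism} type determines the chamber for $d$-regular length vectors, first for even $d$ \cite{schint} and then for odd $d$ \cite{schodd}. These results leave open whether the homotopy type remembers the chamber. We show that it almost always does.

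\begin{theorem}\label{main_theorem}
For every $d\geq4$ there is an $n_0$ with the following property. Let $n\geq n_0$, let $\ell,\ell'\in\R^n$ be generic length vectors, and assume that every subset of $\{1,\ldots,n\}$ with at most $\exp((\log n)^{3/4})$ elements is $\ell$-short. If $\M_d(\ell)$ and $\M_d(\ell')$ are homotopy equivalent, then $\ell$ and $\ell'$ lie in the same chamber up to a permutation. In particular the two spaces are homeomorphic.
\end{theorem}

The terms generic and short are recalled in Section \ref{sec_basic}. Nothing beyond genericity is assumed about $\ell'$.

\begin{corollary}\label{cor_count}
Fix $d\geq4$ and let $n\to\infty$.
\begin{enumerate}
\item Outside a subset of relative volume at most $2^{-n+o(n)}$ of the simplex of length vectors with total length $1$, the homotopy type of $\M_d(\ell)$ determines the chamber of $\ell$ up to a permutation.
\item The spaces $\M_d(\ell)$ with $\ell\in\R^n$ generic represent $2^{(1+o(1))n^2}$ homotopy types.
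\end{enumerate}
\end{corollary}

For comparison, the rational cohomology ring of $\M_5(\ell)$ has trivial products, and it depends only on the numbers of short subsets of each size containing the longest link \cite{schuet}. There are at most $\prod_j(1+\binom{n-1}{j})\leq 2^{(0.73+o(1))n^2}$ such rings, far fewer than there are homotopy types.

The missing information is carried by the diagonal of $\M_d(\ell)$, regarded as a stable map. We construct stable maps from $\M_d(\ell)$ to a smash product of stunted projective spaces. They take the place of the fundamental classes of sublinkages in Sch\"utz's intersection ring. On suitable products of spheres these maps are iterated circle transfers, and their products can be detected by $\Ext$ groups over the Steenrod operation $P^1$ at an odd prime $p$. One prime only sees the short subsets whose size has a small residue modulo $2p$. An equidistribution theorem for primes \cite{mrstt} supplies a suitable prime for every size, and this is the source of the bound in Theorem \ref{main_theorem}.

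The last step, which compares two face rings, follows the strategy of \cite{fahasw}. That strategy was also used for chain spaces \cite{fahasc}, and by Farber and Fromm \cite{farfro} for polygon spaces before passing to the quotient. Combining the action of $P^1$ with sparseness is a known technique in stable homotopy theory, see for example Chatham \cite{chatham}.

Some restriction in Theorem \ref{main_theorem} is necessary. By Proposition \ref{prop_fail}, for every $d\geq4$ there are different chambers with $n=2d-2$ whose moduli spaces are homotopy equivalent. We do not know the optimal hypothesis, and in particular we do not decide whether $d$-regularity is enough.

\section{Basic properties of linkage spaces}\label{sec_basic}

Write $[n]=\{1,\ldots,n\}$. A set $J\subset[n]$ is \emph{short} if $\sum_{j\in J}\ell_j<\sum_{j\notin J}\ell_j$, and \emph{long} if its complement is short. The vector $\ell$ is \emph{generic} if every subset is short or long, and \emph{ordered} if $\ell_1\leq\cdots\leq\ell_n$. All length vectors below are generic. Two of them lie in the same chamber if and only if they have the same short subsets.

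\begin{definition}
For an integer $D$, we call $\ell$ \emph{$D$-balanced} if all subsets with at most $D$ elements are short.
\end{definition}

Throughout, $d\geq4$ and
\[
 m=d-1,\qquad G=\SO(d),\qquad U=e_1^\perp\subset\R^d,\qquad H=\SO(U).
\]
We identify $S^m$ with the one-point compactification $S^U$ by stereographic projection, so that $e_1=\infty$. Let $W=(S^m)^n$ and $W_0=\{x\in W\,|\,x_n=e_1\}$. Then $W=G\times_HW_0$.

Let $E\subset W$ be the closed oriented manifold defined by $\sum\ell_ix_i=0$, and put $Y=E/G=\M_d(\ell)$. The group $G$ acts freely on the set $E^\circ\subset E$ of configurations of rank at least $d-1$. Put $Y^\circ=E^\circ/G$. Its complement in $Y$ is the subpolyhedron $\mathcal N_{d-2}(\ell)$ of configurations of rank at most $d-2$, and we write
\[
 \hat Y=Y/\mathcal N_{d-2}(\ell).
\]
If $Y\neq\emptyset$ and $n>d$, the dimension of $Y$ depends only on $n$ and $d$, and $\mathcal N_{d-2}(\ell)$ has codimension $2(n-d)+1$, see \cite[\S2]{schodd}. Accordingly $E-E^\circ$ has codimension $2(n-d)+2$ in $E$. A prime on any of these symbols refers to $\ell'$.

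A \emph{cluster} of $x\in W$ is a non-empty set of the form $\{i\,|\,x_i=v\}$. Let $\Omega\subset W$ be the open set of configurations all of whose clusters are short. The following is the conformal barycenter construction of \cite{douear,kapmil}; see also \cite{cansch}.

\begin{lemma}\label{lem_retract}
The manifold $E$ is an $\OO(d)$-equivariant deformation retract of $\Omega$.
\end{lemma}

\begin{proof}
For $x\in\Omega$ consider the function $w\mapsto\sum\ell_i\log(|w-x_i|^2/(1-|w|^2))$ on the Poincar\'e ball. It is a positive combination of Busemann functions. Its Hessian is positive definite because $x$ has at least three clusters, and it is proper because the clusters are short. So it has a unique minimum $w(x)$, which depends smoothly on $x$ and is equivariant under M\"obius transformations. Moreover $w(x)=0$ exactly when $x\in E$. At time $t$, apply to $x$ the hyperbolic translation along a diameter which takes $tw(x)$ to $0$.
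\end{proof}

We use this lemma to identify $Y$ with $\Omega/G$ up to homotopy. Since any two long sets meet, $W-\Omega$ is the disjoint union over the long sets $L$ of the submanifolds
\[
 W_L=\{x\,|\,L\text{ is a cluster of }x\}\cong G\times_HU^{n-|L|}.
\]
The normal representation of $W_L$ is $U^{|L|-1}$. If $\ell$ is $D$-balanced, the inclusion $E\subset W$ is therefore $(mD-1)$-connected.

\begin{lemma}\label{lem_null}
If $\ell$ is $2$-balanced, the inclusion $\mathcal N_{d-2}(\ell)\subset Y$ is null-homotopic.
\end{lemma}

\begin{proof}
A point of $\mathcal N_{d-2}(\ell)$ has a representative with $x_n=e_1$ and all $x_i\in S^{d-3}$, unique up to $\OO(d-3)$. Choose $n-1$ distinct points of the form $\cos t\,e_1+\sin t\,e_{d-1}$ with $0<t<\pi$. Move $x_1,\ldots,x_{n-1}$ to these points, one at a time, along shortest arcs. At each moment a cluster either has at most two elements or is contained in an original cluster. So the homotopy stays in $\Omega$. It commutes with $\OO(d-3)$, which we embed in $G$ by letting it act on $e_d$ through the determinant.
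\end{proof}

\begin{lemma}\label{lem_balanced}
Let $n>2d$ and $1\leq D\leq n/m$. If $\ell$ is $D$-balanced and $Y\simeq Y'$, then $\ell'$ is $D$-balanced.
\end{lemma}

\begin{proof}
Use rational coefficients. For $j\leq n$, the codimensions above and duality in the oriented manifold $Y^\circ$ give
\[
 H_{\dim Y-j}(Y)\cong H^j(Y^\circ)\cong H^j_G(\Omega),
\]
and likewise for $\ell'$. So $H^j_G(\Omega')$ and $H^j_G(W)$ have equal dimension for $j\leq m(D-1)$.

Suppose that the smallest $\ell'$-long set has $s\leq D$ elements, and put $j=m(s-1)$. Filter by the submanifolds $W_L$ and apply the Thom isomorphism. As $m\geq3$ and $H^1(BH)=0$, the group $H_G^*(W,\Omega')$ is non-zero in degree $j$, and zero in degree $j+1$ and in degrees below $j$. The exact sequence
\[
 0\to H_G^{j-1}(W)\to H_G^{j-1}(\Omega')\to H_G^j(W,\Omega')\to H_G^j(W)\to H^j_G(\Omega')\to0
\]
now contradicts the equality of dimensions.
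\end{proof}

The next proposition rests on the observation from \cite{schuet} that Morse data of small index do not change the homotopy type.

\begin{proposition}\label{prop_fail}
Let $n=2d-2$. All $(d-2)$-balanced generic $\ell\in\R^n$ have homotopy equivalent moduli spaces $\M_d(\ell)$. This applies to $(1,\ldots,1,1+\varepsilon)$ and $(1-\varepsilon,1,\ldots,1)$ for small $\varepsilon>0$, which are not in the same chamber up to a permutation.
\end{proposition}

\begin{proof}
Let $\Omega^+\subset W$ consist of the configurations whose clusters have at most $d-1$ elements. It does not depend on $\ell$. The complement of $\Omega$ in $\Omega^+$ is the disjoint union of the closed submanifolds $W_L$ with $L$ long and $|L|=m$. A tubular neighborhood of $W_L$ has contractible orbit space. The deleted neighborhood has orbit space homotopy equivalent to $S(U^{m-1})/H$. Gram matrices identify this with the convex set of positive semidefinite $(m-1)\times(m-1)$ matrices of trace $1$. Hence $\Omega/G\simeq\Omega^+/G$. The long sets with $n/2$ elements have a common element for the first of the two vectors, but not for the second.
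\end{proof}

From now on length vectors are ordered. Put
\[
 N=n-1\ \text{ for $d$ even},\qquad N=n\ \text{ for $d$ odd}.
\]
Let $\mathcal K$ be the simplicial complex of all $J\subset[N]$ such that $J\cup\{j\}$ is short for every $j\in[n]$. Let $\LL_a(\ell)$ be the family of $a$-element subsets of $[N]$ which are not in $\mathcal K$. A set $J\subset[n-1]$ lies outside $\mathcal K$ exactly when $J\cup\{n\}$ is long. So the families $\LL_a(\ell)$ with $a\leq n-1$ determine the chamber. They are \emph{shifted}: replacing an element of a member by a larger element not in it gives another member. The following is a variant of a lemma in \cite{fahasw}.

\begin{lemma}\label{lem_shifted}
Two shifted families which differ by a permutation of $[N]$ are equal.
\end{lemma}

\begin{proof}
In a shifted family the number of members containing $i$ is non-decreasing in $i$. It is the same for $i$ and $i+1$ only if their transposition preserves the family. So both families have the same sequence of these numbers, and the permutation is a product of such transpositions.
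\end{proof}

Let $k=\lfloor m/2\rfloor$, write $U=\C^k\oplus\R^{m-2k}$, and let $T=(S^1)^k$ be the maximal torus of $H$. Let $T_0\subset T$ be the product of the last $r$ circles, where
\[
 r=k\ \text{ for $d$ even},\qquad r=k-1\ \text{ for $d$ odd}.
\]
Then $T_0$ fixes a great circle through $e_1$. Choose distinct points $y_1,\ldots,y_n$ on it with $y_n=e_1$, and define
\[
 Z=\big\{x\in W\,\big|\,\{i\,|\,x_i\neq y_i\}\in\mathcal K\big\}.
\]
This is a $T_0$-invariant union of products of spheres. Every cluster of a point of $Z$ lies in a set $J\cup\{j\}$ with $J\in\mathcal K$. So $Z\subset\Omega$, and we get maps $Z\to E\to Y$.

Let $\A$ be the graded commutative $\F_p$-algebra on generators $c_1,\ldots,c_N$ of degree $m$ with $c_i^2=0$. Let $\A_a$ be the span of the monomials $c_J=\prod_{i\in J}c_i$ with $|J|=a$. Then
\[
 H^*(Z;\F_p)=\A/(c_J\,|\,J\notin\mathcal K).
\]

\section{Transfer maps on linkage spaces}\label{sec_transfer}

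Fix a prime $p\geq2d$ and put
\[
 b=2dp^2.
\]
All spectra are $p$-local, bounded below and of finite type. Pointed spaces are identified with their suspension spectra, and cohomology has coefficients in $\F_p$. We write $\partial=P^1$ and $\Gamma=\F_p[\partial]/(\partial^p)$, a Hopf subalgebra of the Steenrod algebra with $\partial$ primitive. The subscripts $hG$, $hH$, $hT$ denote Borel constructions, and $BH^V$ is the Thom space of a representation $V$.

We use the Adams--Novikov spectral sequence, for which we refer to \cite[Ch.~2 and 4]{ravenel}. A map $K\to C$ has \emph{filtration at least $s$} if it lifts to $I^{\wedge s}\wedge C$, where $I$ is the fibre of $S^0\to BP$. Filtrations add under composition and smash product. As $I$ is connective, a map of filtration at least $s$ from a $j$-dimensional complex lifts along any $j$-connected map, and the lift can be chosen of filtration at least $s$. For $a\geq1$ the natural map
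\begin{equation}\label{eq_circle}
 \CP_a^\infty=ES^1_+\wedge_{S^1}S^{\C^a}\longrightarrow S^{\C^a}/S^1\simeq\Sigma\CP^{a-1}
\end{equation}
has filtration at least $1$, because the source has even cells and $BP_*(\Sigma\CP^{a-1})$ is concentrated in odd degrees.

Call a spectrum \emph{sparse} if it is a wedge of spectra $C_i$, $i\in\Z/(2p-2)$, where $H_*(C_i;\Z_{(p)})$ is free and concentrated in degrees congruent to $i$. Stunted complex projective spaces are sparse, by the usual splitting with a power map \cite{minito}. Sparseness passes to suspensions, finite wedges, smash products and skeleta of minimal cell structures. It also passes to retracts: the projections onto the $C_i$ induce self-maps of the retract, whose telescopes split it. The Euler characteristic of $H/T$ is prime to $p$, so the Becker--Gottlieb transfer \cite{becgot} makes $BH^{U^a}$ a retract of $BT^{U^a}$. Thus $BH^{U^a}$ is sparse.

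Let $K$ be finite and sparse, and let $C$ be sparse. For each pair of summands, the $E_2^{s,t}$-term for maps $K\to C$ vanishes unless $t$ lies in one residue class modulo $2p-2$. So a non-zero differential raises $s$ by at least $2p-1$. Hence for $s\leq 2p-2$ a map $g\colon K\to C$ of filtration at least $s$ has a well defined class in $E_2^{s,s}$. Reducing along $BP\to H\F_p$ and restricting to $\Gamma$ gives a class
\[
 [g]_s\in\Ext^s_\Gamma(H^*C,H^*K).
\]
This construction is additive, and it takes smash products and compositions to tensor and Yoneda products. We have $[g]_0=g^*$, and $[g]_1$ is, up to sign, the class of the extension given by the cofibre of $g$.

Define
\[
 Q=(\Sigma\CP^{b-1}_{b-p^2})^{\wedge k}\wedge S^{(m-2k)b}.
\]
It has no cells below dimension $mb-mp^2$. Collapsing low cells gives a map
\[
 \kappa\colon S^{U^b}/T\simeq(\Sigma\CP^{b-1})^{\wedge k}\wedge S^{(m-2k)b}\to Q.
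\]
Let $\tau\colon S^{mb}=S^{U^b}\to Q$ be the quotient map followed by $\kappa$. It has filtration at least $k$ by (\ref{eq_circle}). The next lemma lets us divide by $\tau$.

\begin{lemma}\label{lem_sharp}
Let $K$ be finite and sparse, $C$ sparse, and $i\in\{0,1,2\}$. A map $g\colon K\to C\wedge Q^{\wedge i}$ of filtration at least $ik$ determines a $\Gamma$-linear map
\[
 g^\#\colon H^*C\to H^{*+imb}K,
\]
up to maps factoring through a free $\Gamma$-module. It is additive in $g$ and has the following properties, whenever at most two factors $Q$ occur.
\begin{enumerate}
\item $g^\#=g^*$ for $i=0$, and $\tau^\#$ is the identity.
\item $(g\wedge g')^\#=g^\#\otimes g'^\#$.
\item $((g'\wedge1)g)^\#=g^\#g'^\#$ for $g'\colon C\to C'\wedge Q^{\wedge i'}$, if $C$ is finite or $i'=0$.
\item Suppose $g=g_1g_0$, where $g_0\colon K\to K'$ has filtration at least $k$, $K'$ is finite and sparse, and $g_1\colon K'\to Q$. Then $g^\#$ depends only on $g_0$ and $g_1^*$.
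\end{enumerate}
If $\partial$ acts trivially on $H^*K$ and $\partial^{p-1}z=0$, then $g^\#(z)$ is well defined.
\end{lemma}

\begin{proof}
Up to a suspension, $\tau$ is the $k$-fold smash power of a map $\tau_0\colon S^{2b}\to\Sigma\CP^{b-1}_{b-p^2}$ with cofibre $\Sigma\CP^b_{b-p^2}$. We have $\partial x^j=jx^{j+p-1}$, and $p$ divides $b$. So $x^{b-(p-1)^2}$ generates a free $\Gamma$-module with socle spanned by $x^b$. Let $\mathcal J$ be the image of this module in $H^*\Sigma\CP^{b-1}_{b-p^2}$. The restriction of $[\tau_0]_1$ to $\mathcal J$ is the class of an extension
\[
 0\to\F_p\to\Gamma\to\mathcal J\to0.
\]
Free $\Gamma$-modules are injective, and remain free after tensoring with any module. So in the stable category of $\Gamma$-modules this class is an isomorphism from $\mathcal J$ to the first cosyzygy of $\F_p$. For $i>0$, tensoring with $[\tau^{\wedge i}]_{ik}$ therefore identifies maps $H^*C\to H^{*+imb}K$, modulo those factoring through a free module, with the relevant degree of
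\[
 \Ext_\Gamma^{ik}(H^*C\otimes\mathcal J^{\otimes ik},H^*K).
\]
Define $g^\#$ to correspond to the restriction of $[g]_{ik}$. Properties (1)--(4) follow from the multiplicativity of $[\,\cdot\,]_s$. The copies of $\tau$ contribute no signs since $mb$ is even. Finally, an element of a free module which is killed by $\partial^{p-1}$ lies in the image of $\partial$. This gives the last statement.
\end{proof}

The last statement applies to $K=Z_+$ and its skeleta, which are stably wedges of spheres.

Let $B=W_{hG}=(W_0)_{hH}$. Stably $B_+$ is the wedge of the spectra $BH^{U^J}$, $J\subset[n-1]$, so it is sparse. From now on $K$ denotes the $3mb$-skeleton of a minimal cell structure on $B_+$. If $\ell$ is $5mb$-balanced, the inclusion of $K$ lifts to a $3mb$-connected map $K\to(E_{hG})_+$, which we fix. Let $q\colon E_{hG}\to Y$ be the projection, and choose a base point in $Y$.

\begin{lemma}\label{lem_filtration}
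If $\ell$ is $5mb$-balanced, the stable maps $Z_+\to Y$ and $K\to(E_{hG})_+\to Y$ have filtration at least $r$.
\end{lemma}

\begin{proof}
The standard splitting $\Sigma Z\simeq\Sigma\bigvee S^{U^J}$ over the non-empty $J\in\mathcal K$, see \cite{bbcg}, is natural. It is therefore $T_0$-equivariant and an equivalence on all fixed sets, and so it passes to orbit spaces. The map $Z\to Y$ factors through $Z/T_0$. Each map $S^{U^J}\to S^{U^J}/T_0$ contains $r$ smash factors which factor through (\ref{eq_circle}). This proves the first claim.

For the second, put $s=2mb$. Let $Z_0\subset(S^U)^{n-1}$ consist of the points with at most $s$ coordinates different from $0$. Define a $T$-space $F$ and equivariant maps $f_j\colon F\to U$, $j<n$, as follows.
\begin{itemize}
\item For $d$ even, $F$ is a point and $f_j=j\in\R\subset U$.
\item For $d$ odd, $F$ is the unit sphere of $\C^s$, on which the first circle acts by scalars and $T_0$ acts trivially. Here $f_j(v)=\sum_{l=1}^sv_lj^l$ lies in the first summand $\C\subset U$.
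\end{itemize}
For fixed $v$, at most $s$ of the values $f_j(v)$ coincide. So the configuration with coordinates $x_j+f_j(v)$ for $j<n$ and last coordinate $\infty$ has clusters of size at most $2s+1$. This defines a $T$-map
\[
 F\times Z_0\to\Omega\cap W_0.
\]
Its composite with the inclusion into $W_0$ is homotopic to the projection onto $Z_0\subset W_0$. Hence it is $(2s-1)$-connected.

By the transfer, $(E_{hG})_+\simeq((\Omega\cap W_0)_{hH})_+$ is a retract of $((\Omega\cap W_0)_{hT})_+$. Since $\dim K<2s-1$, the map $K\to Y$ factors through
\[
 ((F\times Z_0)_{hT})_+\to((F\times Z_0)/T)_+\to Y.
\]
Split $(F\times Z_0)_+$ as before into the summands $F_+\wedge S^{U^J}$. For $J\neq\emptyset$ the first map contains $r$ smash factors (\ref{eq_circle}). For $J=\emptyset$ the map $F/T\to Y$ is null-homotopic. This is clear for $d$ even. For $d$ odd its image consists of configurations of rank at most $3\leq d-2$, and Lemma \ref{lem_null} applies.
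\end{proof}

For $d$ odd we can gain one more step by parity. In this case $Z_+$, $K$ and $B_+$ have even homology, while the homology of $Q$ lies in degrees congruent to $k$ modulo $2$. So $E_2^{k-1,k-1}$ vanishes for maps from a skeleton of $Z_+$ or $K$ to $Q$, $K\wedge Q$ or $B_+\wedge Q$. For every $d$ we conclude:
\begin{equation}\label{eq_parity}
 \text{such a map of filtration at least $r$ has filtration at least $k$.}
\end{equation}

Let $\mathcal U\subset U^b$ be the open set of tuples spanning a subspace of dimension at least $m-1$. The group $H$ acts freely on it. A superscript $+$ denotes one-point compactification.

\begin{lemma}\label{lem_omega}
There are a stable map $\omega\colon(\mathcal U/H)^+\to Q$ and a non-zero $\gamma\in\F_p$ with the following property. On every skeleton, the composite
\[
 g\colon BH^{U^b}\to S^{U^b}/H\to(\mathcal U/H)^+\xrightarrow{\ \omega\ }Q
\]
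has filtration at least $k$, and $g^\#(1)$ is $\gamma$ times the Thom class.
\end{lemma}

\begin{proof}
The complement of $\mathcal U$ has dimension $mb-2(b-m+2)<mb-mp^2$. So $\kappa$ factors through a map $\bar\kappa\colon(\mathcal U/T)^+\to Q$. Let
\[
 t\colon(\mathcal U/H)^+\to(\mathcal U/T)^+
\]
be the Becker--Gottlieb transfer of the bundle $\rho\colon\mathcal U/T\to\mathcal U/H$, and put $\omega=\bar\kappa t$. Since $BH^{U^b}$ is a retract of $BT^{U^b}$, the map $g$ factors through $BT^{U^b}\to S^{U^b}/T$. The latter has filtration at least $k$ by (\ref{eq_circle}).

The class $g^\#(1)$ has degree $mb$, so it is determined by its restriction to the bottom sphere $S^{U^b}$. Let $\mathcal W$ be the Weyl group of $H$, whose order is prime to $p$. In compactly supported cohomology, $\rho^*$ is an isomorphism onto the $\mathcal W$-invariants. Also $t^*\rho^*=|\mathcal W|$, and $t^*w^*=t^*$ for $w\in\mathcal W$. Hence $\rho^*t^*=\sum_ww^*$. So the map $S^{U^b}/T\to Q$ induced by $\omega$ agrees in cohomology with $\sum_w\kappa w$.

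Each $w$ is induced by an element of the connected group $H$. Therefore the composite of $S^{U^b}\to S^{U^b}/T$ with $\kappa w$ is homotopic to $\tau$. Lemma \ref{lem_sharp}(1) and (4) now give $\gamma=|\mathcal W|$.
\end{proof}

Fix a small $\varepsilon>0$. For $i<n$ let $\chi_i^\pm\colon W_0\to S^U$ be the $H$-map which takes the $i$-th coordinate, collapses the complement of the open $\varepsilon$-ball around $\pm e_1$, and identifies that ball radially with $U$. For even $d$ we use only the maps $\chi_i^+$. Each $\chi_i^\pm$ induces a map $B_+\to BH^U$. Let $X_i^\pm\in H^m(B)$ be the pull-back of the Thom class.

We now describe $H^*(B)$. Let
\[
 \Lambda=H^*(B\SO(2k+1))=\F_p[t_1^2,\ldots,t_k^2]^{S_k},\qquad\theta=\sum_jt_j^{p-1}.
\]
\begin{itemize}
\item For $d$ even, $\Lambda=H^*(BH)$. We put $z_i=X_i^+$ for $i\in[N]$.
\item For $d$ odd, $\Lambda=H^*(BG)$. We let $z_i$, $i\in[N]$, be the equivariant Euler class of the tangent bundle of the $i$-th sphere. All $z_i^2$ equal the $k$-th Pontryagin class. Restricting to the loci $x_i=x_n$ and $x_i=-x_n$ shows that $X_i^\pm=(z_n\pm z_i)/2$.
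\end{itemize}
In both cases $H^*(B)$ is a free $\Lambda$-module on the monomials $z_J$, $J\subset[N]$, by the Leray--Hirsch theorem, and $\partial z_i=\theta z_i$. We scale the generators $c_i$ so that $z_i$ restricts to $c_i$ on $Z$. Let $\PP_a\subset H^{ma}(B)$ be the span of all products of $a$ of the classes $z_i$. The classes $X_i^\pm$ span $\PP_1$.

\begin{definition}
An integer $a\geq0$ is \emph{admissible} if its residue $\bar a\in\{0,\ldots,2p-1\}$ modulo $2p$ satisfies $\bar a\leq p/d$.
\end{definition}

Let $z$ be an element of $\PP_a$ or the Thom class of $U^a$. Then $\partial z=\bar a\theta z$. So $\partial^jz=\theta_jz$, where $\theta_j\in\Lambda$ is determined by
\[
 \partial^j(t_1\cdots t_k)^{\bar a}=\theta_j(t_1\cdots t_k)^{\bar a}.
\]
Since $\partial^{\bar a+1}t_1^{\bar a}=0$, we get $\partial^{k\bar a+1}z=0$. If $a$ is admissible, then $k\bar a+1\leq p-1$, and hence $\partial^{p-1}z=0$. In the same way $\partial^{p-1}(z\otimes z')=0$ if $z\in\PP_a$, $z'\in\PP_{a'}$, and $a$, $a'$, $a+a'$ are admissible.

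Let $\chi$ be a sequence of $b$ of the maps $\chi_i^\pm$, with repetitions allowed. Let $X_\chi\in\PP_b$ be the product of the corresponding classes. The sequence defines a map $W/G=W_0/H\to S^{U^b}/H$, which sends configurations of rank at most $d-2$ outside $\mathcal U/H$. Composing with $\omega$ gives stable maps
\[
 \omega_\chi\colon\hat Y\to Q\qquad\text{and}\qquad g_\chi\colon B_+\to(W/G)_+\to Q.
\]
By Lemma \ref{lem_omega}, on every skeleton
\begin{equation}\label{eq_own}
 g_\chi^\#(1)=\gamma X_\chi.
\end{equation}

Choose a $G$-map from $E^\circ$ to a compact Stiefel manifold in $EG$. It defines a section $\sigma\colon Y^\circ\to E_{hG}$ of $q$ with relatively compact image, and therefore a continuous map
\[
 \delta\colon\hat Y\to(E_{hG})_+\wedge\hat Y,\qquad y\mapsto(\sigma(y),y).
\]
Composing $\delta$ with $E_{hG}\to B$ and $\omega_\chi$, we obtain
\[
 \Psi_\chi\colon\hat Y\to B_+\wedge Q.
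\]

\section{The stable diagonal of $\M_d(\ell)$}\label{sec_diagonal}

Up to and including Proposition \ref{prop_layer}, and in Section \ref{sec_rank}, we assume that
\begin{equation}\label{eq_standing}
 \ell\text{ and }\ell'\text{ are $5mb$-balanced},\qquad N\geq2^{2m+6}b^2,
\end{equation}
and that $h\colon Y\to Y'$ is a homotopy equivalence. In degrees up to $4mb$, both $H^*(Z)$ and $H^*(Z')$ agree with $\A$. The maps $\omega_\chi$ and $\Psi_\chi$ are now those defined on $\hat Y'$. We choose $\varepsilon$ so small that no point of $E'$ has $x_i$ within $\varepsilon$ of $x_n$ for all $i$ in an $\ell'$-long set. For stable maps $f$ and $g$ defined on the same space, $f\cup g$ denotes the reduced diagonal followed by $f\wedge g$.

As $\hat Y'$ is connected, the map $Y_+\to\hat Y'$ given by $h$ factors up to homotopy through $Y_+\to Y$. By Lemma \ref{lem_filtration} and (\ref{eq_parity}), the restriction of $\Psi_\chi h$ to $Z_+$ has filtration at least $k$. For admissible $a$ and $z\in\PP_a$ we may therefore define
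\[
 \mu(\chi,z)=(\Psi_\chi h|_Z)^\#(z)\in H^{m(a+b)}(Z),\qquad\mu(\chi)=\mu(\chi,1)=(\omega_\chi h|_Z)^\#(1).
\]
The classes $\mu(\chi)$ are central since $b$ is even. Let $\mu'(\chi,z)\in H^*(Z')$ be defined in the same way, using the identity of $Y'$ in place of $h$.

\begin{lemma}\label{lem_relations}
Let $z\in\PP_a$ and $z'\in\PP_{a'}$, with $a$, $a'$ and $a+a'$ admissible.
\begin{enumerate}
\item $\mu(\chi,z)\mu(\chi',z')=\mu(\chi,zz')\mu(\chi')=\mu(\chi)\mu(\chi',zz')$.
\item $\mu(\chi)\mu(\chi')=\gamma\,\mu(\chi',X_\chi)$.
\item Let $J=I\sqcup I'\sqcup J_0\subset[n-1]$ with $|I|=|I'|=b$ and $|J_0|$ admissible. Let $\chi$ and $\chi'$ consist of the $\chi_i^+$ with $i\in I$ and $i\in I'$, respectively. If $J\cup\{n\}$ is $\ell'$-long, then $\mu(\chi,\prod_{i\in J_0}X_i^+)\,\mu(\chi')=0$.
\item $\mu'(\chi,z)=\gamma\,(zX_\chi)|_{Z'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to the order of the factors, $\Psi_\chi\cup\omega_{\chi'}$ and $\omega_\chi\cup\Psi_{\chi'}$ are the same map $\hat Y'\to B_+\wedge Q\wedge Q$. Its composite with the diagonal of $B$ is $\Psi_\chi\cup\Psi_{\chi'}$. Restrict to $Z$, apply Lemma \ref{lem_sharp}, and evaluate on $z\otimes z'$.

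(2) Since $\sigma$ is a section, $\omega_\chi\cup\omega_{\chi'}=(g_\chi\wedge1)\Psi_{\chi'}$. The claim concerns degree $2mb$, so we may restrict to the $2mb$-skeleton of $Z$. There $\Psi_{\chi'}h$ lifts to a map into $K\wedge Q$ of filtration at least $k$. Now use Lemma \ref{lem_sharp}(3) and (\ref{eq_own}).

(3) The class $\prod_{i\in J_0}X_i^+$ is the pull-back of the Thom class under a map $B_+\to BH^{U^{J_0}}$. By the choice of $\varepsilon$, at each point of $E'\cap W_0$ one of the maps $\chi_i^+$, $i\in J$, takes the value $\infty$. Hence the composite
\[
 \hat Y'\xrightarrow{\Psi_\chi\cup\omega_{\chi'}}B_+\wedge Q\wedge Q\to BH^{U^{J_0}}\wedge Q\wedge Q
\]
is trivial. Restrict it to $Z$ and evaluate on the Thom class.

(4) The map from $E'^\circ$ to $EG$ which defines $\sigma$ is non-equivariantly null-homotopic inside a larger Stiefel manifold. So the restriction of $\Psi_\chi$ to $Z'$ is homotopic to $\iota\cup g_\chi\iota$, where $\iota\colon Z'_+\to B_+$ is the natural map. Apply (\ref{eq_own}).
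\end{proof}

The classes $\mu(\chi,z)$ could so far all be zero. That they are not is the only place where we use that $h$ is a homotopy equivalence. We postpone the proof to Section \ref{sec_rank}.

\begin{lemma}\label{lem_rank}
The span $V\subset\A_b$ of the classes $\mu(\chi)$ has dimension greater than $\binom{N-1}{b}$. The span of the classes $\mu(\chi,z)$ with $z\in\PP_1$ has dimension at least $\frac12\binom N{b+1}$.
\end{lemma}

Note that $\binom{N-1}b\geq\frac12\binom Nb$. The next lemma allows us to divide by a subspace of this size.

\begin{lemma}\label{lem_divide}
Let $l$ be even with $0<l\leq b$, and let $f\colon\mathcal O\to\A_l$ be a linear map of rank at least $\frac12\binom Nl$.
\begin{enumerate}
\item If $u\in\A_j$ with $j\leq4b$ and $uf(\mathcal O)=0$, then $u=0$.
\item Let $0\leq a\leq2b$, and let $g\colon\mathcal O\to\A_{a+l}$ be linear with $g(t)f(t')=g(t')f(t)$ for all $t,t'$. Then $g=\lambda f$ for a unique $\lambda\in\A_a$.
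\end{enumerate}
\end{lemma}

\begin{proof}
Identify subsets of $[N]$ with their indicator vectors. Order $\Z^N$, and hence the monomials, by an injective homomorphism $\Z^N\to\R$. Let $\mathcal G$ be the family of all $I$ such that $c_I$ is the leading monomial of an element of $f(\mathcal O)$. It contains at least half of the $l$-element sets. A set of at most $4b$ indices meets a proportion at most $4bl/N<\frac12$ of them. Thus
\begin{equation}\label{eq_avoid}
 \text{every set of at most $4b$ indices is disjoint from a member of $\mathcal G$.}
\end{equation}
Applying this to the leading monomial of $u$ proves (1), and also the uniqueness in (2).

By (1), $g$ vanishes on the kernel of $f$, so we regard $g$ as a map on $f(\mathcal O)$. Choose a basis $v_I$, $I\in\mathcal G$, of this space such that $v_I$ has leading term $c_I$. Suppose $g\neq0$. Let $\alpha$ be the largest difference $J-I$ such that $c_J$ occurs in $g(v_I)$. Let $u_I$ be the term of $g(v_I)$ with monomial $c_{I+\alpha}$, or zero if there is none. Comparing the terms of multidegree $I+I'+\alpha$ in the hypothesis gives
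\[
 u_Ic_{I'}=u_{I'}c_I.
\]
Choose $I$ with $u_I\neq0$, and choose $I'\in\mathcal G$ disjoint from $I$ and $I+\alpha$. Then $u_{I'}\neq0$. A negative entry of $\alpha$ would have to lie in both $I$ and $I'$. So $\alpha$ is a set $S$ with $a$ elements.

For $I$ disjoint from $S$ write $u_I=\beta_Ic_Sc_I$. Then $\beta_I=\beta_{I'}$ whenever $I$, $I'$ and $S$ are pairwise disjoint. By (\ref{eq_avoid}) any two such sets $I$ have a common partner $I'$, so all $\beta_I$ equal one number $\beta$. Subtracting multiplication by $\beta c_S$ from $g$ preserves the hypothesis, and it gives either zero or a smaller $\alpha$. There are only finitely many possible $\alpha$, so (2) follows.
\end{proof}

\begin{proposition}\label{prop_layer}
If $a\leq n-1$ is admissible, then $\LL_a(\ell)=\LL_a(\ell')$.
\end{proposition}

\begin{proof}
\emph{Step 1: a multiplicative map.} Let $j\leq2b$ be admissible and $z\in\PP_j$. Lemma \ref{lem_relations}(1) gives $\mu(\chi,z)\mu(\chi')=\mu(\chi',z)\mu(\chi)$. Apply Lemma \ref{lem_divide} to the vector space with basis the sequences $\chi$, which is possible by Lemma \ref{lem_rank}. We get a unique $M(z)\in\A_j$ with
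\[
 \mu(\chi,z)=M(z)\mu(\chi)\qquad\text{for all }\chi.
\]
The map $M$ is linear. By Lemma \ref{lem_relations}(1) and Lemma \ref{lem_divide}(1), we have $M(zz')=M(z)M(z')$ whenever all three terms are defined. By Lemma \ref{lem_relations}(2),
\begin{equation}\label{eq_mu}
 \mu(\chi)=\gamma M(X_\chi).
\end{equation}
In particular $V=M(\PP_b)$.

Put $V_1=M(\PP_1)$. Lemma \ref{lem_rank} gives $\dim V_1\cdot\binom Nb\geq\frac12\binom N{b+1}$, so $\dim V_1\geq b$. The product of $b$ linear forms with distinct leading variables is non-zero. Hence $V_1^b\neq0$, where $V_1^b$ is the span of the $b$-fold products.

\emph{Step 2: $M$ is bijective in degree one.} For $l\in\{2p,b\}$ define $f_l,g_l\colon\PP_1^{\otimes l}\to\A_l$ by
\[
 f_l(v_1\otimes\cdots\otimes v_l)=M(v_1\cdots v_l),\qquad g_l(v_1\otimes\cdots\otimes v_l)=M(v_1)\cdots M(v_l).
\]
Since $l+1$ is admissible, we have
\[
 M(v_1\cdots v_l)M(v)=M(v_1)M(v_2\cdots v_lv).
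\]
Using this $l$ times gives $f_l(t)g_l(t')=g_l(t)f_l(t')$. The image of $f_b$ is $V$, so Lemma \ref{lem_divide} shows that $g_b$ is a scalar multiple of $f_b$. The scalar is non-zero by Step 1. Thus $V=V_1^b$.

For $d$ even, $\A$ is an exterior algebra, and so $\dim V=\binom{\dim V_1}b$.

For $d$ odd, the forms $\lambda_i=M(z_i)$ all have the same square, because the $z_i$ do. Suppose this square is non-zero. Its monomials are the pairs in the support of $\lambda_i$, so all $\lambda_i$ have the same support. If the support has at least three elements, the square determines $\lambda_i$ up to sign. In either case $\dim V_1\leq2$, contradicting Step 1. So $\lambda_i^2=0$, which means that each $\lambda_i$ is a multiple of a generator. Again $\dim V=\binom{\dim V_1}b$.

Lemma \ref{lem_rank} now forces $\dim V_1=N$. So $M\colon\PP_1\to\A_1$ is an isomorphism. For $d$ odd it has the form $M(z_i)=s_ic_{\pi(i)}$, with $\pi$ a permutation and all $s_i\neq0$.

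It follows that $g_{2p}$ is onto. By Lemma \ref{lem_divide}, $f_{2p}$ is a scalar multiple of $g_{2p}$. This scalar is non-zero, since $M(\PP_{2p})^{b/2p}=V\neq0$.

\emph{Step 3: long sets give relations.} If $a<2b$, both families are empty. So assume $a\geq2b$, and let $J\subset[n-1]$ have $a$ elements with $J\cup\{n\}$ $\ell'$-long. Choose $I,I',J_0,\chi,\chi'$ as in Lemma \ref{lem_relations}(3). Write
\[
 \prod_{i\in J_0}X_i^+=w_0w_1\cdots w_e,
\]
where $w_0$ has $\bar a$ factors and each other $w_j$ has $2p$ factors. For $z$ of any admissible degree and $w\in\PP_{2p}$, we have in $H^*(Z)$
\[
 \mu(\chi,zw)\mu(\chi')=\mu(\chi,z)\mu(\chi',w)=\mu(\chi,z)M(w)\mu(\chi').
\]
Induction and Lemma \ref{lem_relations}(3) give
\[
 M(w_0)M(w_1)\cdots M(w_e)\,\mu(\chi)\mu(\chi')=0.
\]
By (\ref{eq_mu}) and Step 2, each factor is a non-zero multiple of the corresponding product of the forms $M(X_i^+)$. Therefore
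\begin{equation}\label{eq_relation}
 \prod_{i\in J}M(X_i^+)=0\qquad\text{in }H^*(Z).
\end{equation}

\emph{Step 4: comparison of the families.} Let $d$ be odd. Then $M(X_i^+)=(s_nc_{\pi(n)}+s_ic_{\pi(i)})/2$. So the product in (\ref{eq_relation}) is a linear combination of the monomials $c_{\pi(J')}$, where $J'$ runs through the $a$-element subsets of $J\cup\{n\}$, and all coefficients are non-zero. Thus all these sets $\pi(J')$ lie in $\LL_a(\ell)$. Every member of $\LL_a(\ell')$ is contained in an $\ell'$-long set which has $a+1$ elements and contains $n$. Hence $\pi(\LL_a(\ell'))\subset\LL_a(\ell)$. Exchanging $\ell$ and $\ell'$ shows that the families have the same size, and Lemma \ref{lem_shifted} finishes the proof.

Let $d$ be even. Regard $M$ as the automorphism $c_i\mapsto M(z_i)$ of the exterior algebra $\A$. Let $\mathcal I(\ell)\subset\A_a$ be the span of the $c_J$ with $J\in\LL_a(\ell)$. By (\ref{eq_relation}) we have $M\mathcal I(\ell')\subset\mathcal I(\ell)$. Exchanging $\ell$ and $\ell'$ shows that the dimensions agree, so equality holds.

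As the families are shifted, both subspaces are invariant under all triangular automorphisms $c_i\mapsto\sum_{j\geq i}s_{ij}c_j$. By the Bruhat decomposition, $M=M_1\pi M_2$ with $M_1,M_2$ triangular and $\pi$ a permutation. Then $\pi\mathcal I(\ell')=\mathcal I(\ell)$, and Lemma \ref{lem_shifted} applies again.
\end{proof}

It remains to choose the prime. We use the following special case of the equidistribution estimate of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite[\S1.3]{mrstt}. Let $\psi$ be a fixed smooth $1$-periodic function and let $\eta>0$. For $0\leq x\leq\exp((\log P)^{3/2-\eta})$ we have
\begin{equation}\label{eq_primes}
 \sum_{P\leq p\leq2P}\psi(x/p)=\int_P^{2P}\psi(x/t)\frac{dt}{\log t}+O_{\psi,\eta}\Big(\frac P{(\log P)^2}\Big),
\end{equation}
where the sum runs over primes.

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Put $D=\lfloor\exp((\log n)^{3/4})\rfloor$ and $P=\exp((\log n)^{7/10})$, and let $n$ be large in terms of $d$. We may assume that $\ell$ and $\ell'$ are ordered. By Lemma \ref{lem_balanced} both are $D$-balanced. So $\LL_a(\ell)=\emptyset=\LL_a(\ell')$ for $a<D$.

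Let $D\leq a\leq n-1$. Then $P^2\leq a\leq\exp((\log P)^{10/7})$, and $10/7<3/2$. Fix a smooth $1$-periodic function $\psi\geq0$, not identically zero, with support in $[0,1/(2d)]+\Z$. Apply (\ref{eq_primes}) with $x=a/2$. The substitution $u=x/t$ shows that the integral is at least
\[
 \frac{P^2}{x\log2P}\Big\lfloor\frac x{2P}\Big\rfloor\int_0^1\psi(u)\,du,
\]
which is bounded below by a positive constant times $P/\log P$. So there is a prime $p\in[P,2P]$ such that the fractional part of $a/(2p)$ is at most $1/(2d)$. That is, $a$ is admissible for $p$.

For this prime we have $p\geq2d$ and $b\leq8dP^2$. Hence $5mb\leq D$ and $2^{2m+6}b^2\leq N$, which is (\ref{eq_standing}). Proposition \ref{prop_layer} gives $\LL_a(\ell)=\LL_a(\ell')$. This holds for every $a\leq n-1$, so $\ell$ and $\ell'$ lie in the same chamber.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_count}]
Let $D$ be as above. For the uniform measure on the simplex, a given set of $D$ indices is long with probability $2^{1-n}\sum_{j<D}\binom{n-1}j$. So the vectors which are not $D$-balanced have relative volume at most $n^{2D}2^{1-n}$. This proves (1).

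The regions of the arrangement $\sum\pm\ell_i=0$ in $\R^n$ correspond to the threshold functions of $n-1$ variables. By Zuev's theorem \cite{zuev} there are $2^{(1+o(1))n^2}$ of them. The number of chambers up to permutation differs from this by a factor of at most $2^nn!$. This gives the upper bound in (2).

For the lower bound, take an ordered generic vector in $\R^{n-2D-2}$ and append $2D+2$ equal entries, each larger than its total length. The result is ordered, generic and $D$-balanced. Its short sets with exactly $D+1$ of the new entries determine the original chamber. By Theorem \ref{main_theorem} and Lemma \ref{lem_shifted}, different original chambers give different homotopy types. Since $D=o(n)$, (2) follows.
\end{proof}

\section{Proof of Lemma \ref{lem_rank}}\label{sec_rank}

The idea is to lift the classes $\mu(\chi,z)$ from $H^*(Z)$ to $H^*(B)$. We show that the lifts span a large space, because they control products in $Y$. We then show that little is lost on restricting back to $Z$.

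By Lemma \ref{lem_filtration} and (\ref{eq_parity}), the composite
\[
 K\to(E_{hG})_+\xrightarrow{\ q\ }Y_+\xrightarrow{\ h\ }\hat Y'\xrightarrow{\Psi_\chi}B_+\wedge Q
\]
has filtration at least $k$. For each $\chi$ fix a $\Gamma$-linear map $\phi_\chi\colon H^*(B)\to H^{*+mb}K$ representing the class given by Lemma \ref{lem_sharp}.

Let $a\in\{0,1\}$, and let $\mathcal O_a$ be the direct sum of one copy of $\PP_a$ for each $\chi$. The assignments sending $(\chi,z)$ to $\mu(\chi,z)$, $\mu'(\chi,z)$ and $\phi_\chi(z)$ extend to linear maps
\[
 \mu,\mu'\colon\mathcal O_a\to\A_{a+b},\qquad\phi\colon\mathcal O_a\to H^{m(a+b)}K=H^{m(a+b)}(B).
\]
The map $\mu'$ is onto by Lemma \ref{lem_relations}(4). On the $m(b+1)$-skeleton of $Z$, the map to $(E_{hG})_+$ factors through $K$. So $\mu$ is $\phi$ followed by restriction to $Z$.

\begin{lemma}\label{lem_kernel}
We have $\ker\phi\subset\ker\mu'$. In particular $\phi$ has rank at least $\binom N{a+b}$.
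\end{lemma}

\begin{proof}
Fix a sequence $\chi'$ and a homotopy inverse $h'$ of $h$. By Lemma \ref{lem_null}, the map $\omega_{\chi'}h\colon Y_+\to Q$ factors up to homotopy through a map $\hat g\colon\hat Y\to Q$. Let $\delta$ be the map defined in Section \ref{sec_transfer} for $\ell$, and consider
\[
 Z'_+\to Y'_+\xrightarrow{\ h'\ }\hat Y\xrightarrow{\ \delta\ }(E_{hG})_+\wedge\hat Y\xrightarrow{1\wedge\hat g}(E_{hG})_+\wedge Q.
\]
This composite has filtration at least $r$, by Lemma \ref{lem_filtration} for $\ell'$. On the $m(2b+1)$-skeleton of $Z'$ it lifts to a map $f$ into $K\wedge Q$ of filtration at least $r$. By (\ref{eq_parity}), $f$ has filtration at least $k$. Note that $f$ does not depend on $\chi$. Fix a representative $f^\#$.

Since $q\sigma$ is the identity, $\Psi_\chi h\cup\omega_{\chi'}h$ is the composite of $Y_+\to\hat Y$ with $(\Psi_\chi hq\wedge\hat g)\delta$. Also $hh'$ is homotopic to the identity. So on the skeleton of $Z'$ we have
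\[
 \Psi_\chi\cup\omega_{\chi'}=(\Psi_\chi hq|_K\wedge1)f.
\]
Apply Lemma \ref{lem_sharp} and evaluate on $z\in\PP_a$. This gives $\mu'(\chi,z)\mu'(\chi',1)=f^\#(\phi_\chi(z))$. By linearity,
\[
 \mu'(t)\,\mu'(\chi',1)=f^\#(\phi(t))\qquad\text{for all }t\in\mathcal O_a.
\]
If $\phi(t)=0$, then $\mu'(t)$ annihilates all classes $\mu'(\chi',1)$. These span $\A_b$, so $\mu'(t)=0$ by Lemma \ref{lem_divide}(1).
\end{proof}

The kernel of the restriction $H^{m(a+b)}(B)\to H^{m(a+b)}(Z)$ is
\begin{equation}\label{eq_kernel}
 \bigoplus_{i\geq1}\ \bigoplus_{|J|=a+b-i}\Lambda^{mi}z_J,
\end{equation}
where $\Lambda^j$ denotes the part of $\Lambda$ of degree $j$. We have $\dim\Lambda^j\leq2^j$ and
\[
 \binom N{a+b-i}\leq\Big(\frac{4b}N\Big)^i\binom N{a+b}.
\]
So the $i$-th summand of (\ref{eq_kernel}) has dimension at most $\eta^i\binom N{a+b}$, where $\eta=2^{m+2}b/N\leq\frac14$. For $a=1$ the whole kernel has dimension at most $\frac12\binom N{b+1}$. Together with Lemma \ref{lem_kernel} this proves the second statement of Lemma \ref{lem_rank}.

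For $a=0$ we show that the summand $i=1$ does not contribute. Since $\phi_\chi$ is $\Gamma$-linear, the image of $\phi$ lies in the kernel of $\partial$. For $\lambda\in\Lambda$ we have
\[
 \partial(\lambda z_J)=(\partial\lambda+|J|\theta\lambda)z_J.
\]
So a component $\lambda z_J$ with $|J|=b-1$ of an element of $\ker\partial$ satisfies $\lambda\in\Lambda^m$ and $\partial\lambda=\theta\lambda$. We claim that $\lambda=0$.

For $d$ even, $m$ is odd and $\Lambda^m=0$. For $d$ odd, $\lambda$ is a polynomial of degree $k<p-1$ in $t_1,\ldots,t_k$, and the equation reads
\[
 \sum_{j=1}^kt_j^{p-1}\Big(t_j\frac{\partial\lambda}{\partial t_j}-\lambda\Big)=0.
\]
Different summands have no monomial in common, so each of them vanishes. Every monomial of $\lambda$ thus has exponent $1$ in each variable. But $\lambda$ is a polynomial in the $t_j^2$, so $\lambda=0$.

The image of $\phi$ therefore meets (\ref{eq_kernel}) in a subspace of dimension at most $2\eta^2\binom Nb$. By (\ref{eq_standing}) we have $2\eta^2<b/N$. Lemma \ref{lem_kernel} now gives
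\[
 \dim V>\Big(1-\frac bN\Big)\binom Nb=\binom{N-1}b,
\]
which is the first statement of Lemma \ref{lem_rank}.\qed

\end{document}
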